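\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sh}{\mathord}{mcy}{"58}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\H}{\mathrm{H}}
\newcommand{\Sel}{\mathrm{Sel}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\NS}{\mathrm{NS}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\cor}{\mathrm{cor}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
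\newcommand{\Div}{\mathrm{Div}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\bT}{\mathbf{T}}

\begin{document}

\title{CM cycles over Shimura curves and Selmer groups:\\
a descent without congruences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $f$ be a newform of even weight at least four and $K$ an imaginary
quadratic field satisfying the Heegner hypothesis for a Shimura curve. Elias and
de Vera-Piquero proved that if the class of the basic CM cycle is not torsion,
then the Abel--Jacobi image has rank one and the $\wp$-primary
Shafarevich--Tate group is finite. We give a shorter proof, valid at every prime
not dividing the level. A suitable choice of Kolyvagin primes removes the
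congruence relation between CM cycles, the descent of the local condition at $p$
and all error terms from the argument.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

According to the conjectures of Beilinson, Bloch and Kato, the Selmer group of a
modular form of even weight should be spanned by classes of algebraic cycles. In
rank one, the cycles supplied by complex multiplication make it possible to
prove this. The purpose of this note is to show that, over a Shimura curve, very
little needs to be known about these cycles in order to do so.

The method is due to Kolyvagin \cite{Ko,Gr}, who treated Heegner points on
elliptic curves. Nekov\'a\v r extended it to Heegner cycles over modular curves
\cite{Ne92} and to CM points on Shimura curves \cite{Ne07}. CM cycles over
Shimura curves were studied by Besser \cite{Be} and Iovita--Spie{\ss} \cite{IS}.
Elias and de Vera-Piquero \cite{EV} arranged them into an Euler system and
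applied the descent of \cite{Ne92} to it.

That descent has three laborious parts. The ramification of the derived classes
is computed from a congruence between CM cycles modulo $\ell$, through the
formula of \cite[\S9]{Ne92}. The Bloch--Kato condition modulo $p^s$ has to be
descended along unramified extensions of growing degree. Finally, several
constants controlling the Galois action modulo $p^s$ must be bounded and carried
through the argument. Kolyvagin systems \cite{Ho} give sharper bounds under
hypotheses on the residual representation, but their recent axiomatization by
Mastella--Zerman \cite{MasZ} still rests on the congruence and on Nekov\'a\v r's
formula. The ultraprimes of Sweeting \cite{Sw}, developed by Loeffler--Zerbes
\cite{LZ} and Marannino--Zerman \cite{MarZ}, make local conditions easier to
handle, at the cost of a theory of patched cohomology.

\medskip

We now state the result. Let $f=\sum a_nq^n$ be a newform of weight $2r+2\geq4$
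on $\Gamma_0(N)$, and let $\varepsilon$ be the sign of its functional equation.
As in \cite[\S7]{EV}, suppose that $N=N^+N^-$ with coprime factors, where
$N^->1$ is a product of an even number of distinct primes. Let $K$ be an
imaginary quadratic field in which the primes dividing $N^+$ split and those
dividing $N^-$ are inert. Let $p\nmid N$ be a prime, $E$ the completion of the
Hecke field of $f$ at a prime $\wp\mid p$, and $\OO$ its ring of integers. The
self-dual Galois representation $V$ of $f$ over $E$ occurs in the cohomology of
a Kuga--Sato variety $\cA^r$ over a Shimura curve. For a stable lattice
$T\subset V$ one obtains an Abel--Jacobi map
\[
\Phi:\CH^{r+1}(\cA^r/K)_0\otimes\OO\longrightarrow
\Sel^{(\infty)}_\wp(f,K)\subseteq\H^1(K,T),
\]
with cokernel $\Sh_{\wp^\infty}$. The CM cycle of conductor one gives a class
$y_0$ in the Selmer group (see Sections \ref{sec:cycles} and \ref{sec:Selmer}).

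\begin{theorem}\label{thm:intro}
If $y_0$ is not torsion, then $\H^1_f(K,V)=E\cdot y_0$, the group
$\Sh_{\wp^\infty}$ is finite, and the eigenspaces for complex conjugation on the
image of $\Phi$ are
\[
(\mathrm{Im}(\Phi)\otimes\QQ)^{\varepsilon}=0,\qquad
(\mathrm{Im}(\Phi)\otimes\QQ)^{-\varepsilon}=E\cdot y_0.
\]
\end{theorem}

For $p\nmid N\cdot(2r)!$ this is the main theorem of \cite{EV}. Our proof keeps
Kolyvagin's plan, with one auxiliary prime for the first eigenspace and two for
the second. It avoids the three parts above as follows.
\begin{itemize}
\item[a)] We use primes $\ell$ for which $a_\ell\neq0$ and $\ell+1$ is much more
divisible by $p$ than $a_\ell$. The ramification of a derived class is then read
off from the norm relation and the Cayley--Hamilton identity (Proposition
\ref{prop:local}). No cycle is reduced modulo $\ell$.
\item[b)] We arrange that the primes above $p$ split completely in the auxiliary
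extensions (Lemma \ref{lem:character}), so that there is nothing to descend at
$p$.
\item[c)] The Galois elements to be approximated by Frobenius elements are found
in characteristic zero, apart from one explicit inertia element. Each step of
the descent then shows that a fixed non-zero element of $\OO$ is divisible by
every $p^s$. Nothing about the Galois image modulo $p^s$ is needed.
\end{itemize}
All three use one unipotent element, provided by a prime dividing $N^-$.

Several ingredients have precedents. Trading a congruence for a better choice of
primes is an idea found, for Euler systems over ray class fields, in Rubin
\cite[IX.1]{Ru}. Kummer extensions generated by units also enter the choice of
primes in that book. Working with group ring coefficients in place of field
extensions is standard (compare \cite{Ka}). Letting $s$ grow to obtain an exact
identity is in the spirit of \cite{Sw,LZ,MarZ}. That complex conjugation need
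not be controlled on the higher classes was observed in \cite{Ne07,MasZ}. The
description of CM cycles by vectors in a local system follows \cite{Ne95,IS}.

From \cite{EV} we take only definitions. Besides class field theory and duality
in Galois cohomology, we rely on the classical facts about $V$, the
Abel--Jacobi map and CM points stated in Propositions \ref{prop:V},
\ref{prop:AJ} and \ref{prop:CM}.

Throughout, $\bar\QQ\subset\mathbb C$, complex conjugation is denoted by
$c\in G_\QQ$, and Frobenius elements are arithmetic. Cohomology is continuous or
\'etale.

\section{Shimura curves and a local system}\label{sec:curves}

Let $B$ be the quaternion algebra over $\QQ$ of discriminant $N^-$ and
$\mathcal R\subset B$ an Eichler order of level $N^+$. The associated Shimura
curve $X/\QQ$ is the coarse moduli space of abelian surfaces with quaternionic
multiplication (QM) by $\mathcal R$. Fix $M\geq3$ prime to $Np$. Adding a full
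level $M$ structure gives a projective fine moduli curve $X^M$, with an action
of $\GL_2(\ZZ/M\ZZ)$ and a universal surface $\pi:\cA\to X^M$. The Kuga--Sato
variety $\cA^r$ is the $r$-th fibre power of $\cA$ over $X^M$.

Following \cite{Be,IS}, let $\mathbb L_2\subset R^2\pi_*\QQ_p$ be the rank three
summand on which $B^\times$ acts through the reduced norm. Let
$\mathbb L_{2r}\subset\mathrm{Sym}^r\mathbb L_2$ be the kernel of the Laplacian
defined by the cup product. We put $\cF=\mathbb L_{2r}(r)$ and write
$\pr:\mathbb L_2(1)^{\otimes r}\to\cF$ for the orthogonal projection.

It is convenient to describe these sheaves by endomorphisms. Fix $\tau\in B$
with $\tau^2=-N^-$. A QM surface $A$ has a unique $\QQ$-polarization of degree
one whose Rosati involution induces $b\mapsto\tau^{-1}\bar b\tau$ on $B$
(cf.\ \cite{Mi}). Let $\langle\,,\rangle$ be its Weil pairing. The form
$(v,w)=\langle v,\tau^{-1}w\rangle$ on $V_pA$ is symmetric and satisfies
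$(bv,w)=(v,\bar bw)$. Under an isomorphism $V_pA\simeq B\otimes\QQ_p$ it is
therefore a multiple of the reduced trace of $v\bar w$. Let $\cE_A$ be the
three-dimensional space of $B$-linear endomorphisms of $V_pA$ of trace zero;
these are the right multiplications by pure quaternions. For $\varphi\in\cE_A$
the form $(\varphi v,w)$ is alternating, and $B^\times$ scales it by the reduced
norm. Comparing dimensions, we obtain a canonical identification
\begin{equation}\label{eq:End}
\cE_A\simeq\mathbb L_2(1)_A,\qquad \varphi\longmapsto(\varphi\,\cdot\,,\cdot).
\end{equation}

Let $\alpha:A\to A'$ be a QM-isogeny, of degree $m^2$. It pulls back the
polarization of $A'$ to $m$ times that of $A$. Hence, under \eqref{eq:End},
$\alpha_*$ is $m$ times the map $\varphi\mapsto\alpha\varphi\alpha^{-1}$. The
latter is an isometry and induces a map $\cF_A\to\cF_{A'}$, equal to
$m^{-r}\alpha_*$, which we call \emph{transport} by $\alpha$. Applying $\pr$ to
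tensors of endomorphisms that preserve $T_pA$ defines a lattice
$\cF^\circ\subset\cF$. It is preserved by transport when $p\nmid m$.

For a prime $\ell\nmid NMp$, the Hecke correspondence $\mathsf T_\ell$ sends $A$
to the sum of its quotients by the $\ell+1$ $\mathcal R$-stable subgroups of
order $\ell^2$. The Atkin--Lehner operator $W_N$ is given by a QM-isogeny of
degree $N^2$. We let both act on $\cF^\circ$, and on its cohomology, by
transport. Thus $\mathsf T_\ell$ is $\ell^{-r}$ times the usual Hecke operator.

\section{The $p$-adic Galois representation}

\subsection{Standard properties}

Put $t_\ell=a_\ell/\ell^r$, and let $\chi$ be the $p$-adic cyclotomic character.

\begin{proposition}[\cite{De,Ri,Ca}]\label{prop:V}
The two-dimensional representation $V$ of $G_\QQ$ has the following properties.
\begin{itemize}
\item[i)] It is irreducible, with determinant $\chi$.
\item[ii)] It is unramified at each $\ell\nmid Np$. Frobenius has characteristic
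polynomial $x^2-t_\ell x+\ell$, whose roots have complex absolute value
$\ell^{1/2}$.
\item[iii)] If $q^2\mid N$, the inertia group at $q$ has no invariants on $V$.
If $q\,\|\,N$, it acts unipotently and non-trivially, and Frobenius acts on its
invariants by $\pm q$.
\end{itemize}
\end{proposition}

By i), the determinant gives a perfect alternating equivariant pairing
$[\,,]:T\times T\to\OO(1)$. The eigenspaces $V^\pm$ of $c$ are lines, and
$[v,cw]=-[cv,w]$. The primes dividing $N$ are unramified in $K$, so ii) and iii)
give $\H^0(K_v,V)=0$ for all finite $v\nmid p$. By local duality and the Euler
characteristic formula, $\H^1(K_v,V)=0$ and $\H^1(K_v,T)$ is finite for these
$v$.

\begin{lemma}\label{lem:unram}
For a number field $L$, every class in $\H^1(L,T)$ is unramified at every prime
$w\nmid Np$.
\end{lemma}
\begin{proof}
Its restriction to inertia is a Frobenius-equivariant homomorphism
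$\ZZ_p(1)\to T$. This is zero because, by ii), the norm of $w$ is not an
eigenvalue of Frobenius on $T$.
\end{proof}

\subsection{A unipotent element and values of cohomology classes}

Fix a finite $c$-stable set $\Sigma$ of primes of $K$ not dividing $N$, which
contains the primes above $p$ and generates the class group. Let $U$ be the
group of $\Sigma$-units. Let $\Omega\subset G_K$ be the subgroup fixing all
$p$-power roots of all elements of $U$, and put
\[
H=\{g\in\Omega: g\text{ acts trivially on }T\}.
\]
Both $\Omega$ and $H$ are normal in $G_\QQ$, and $\Omega$ contains the inertia
groups of $G_K$ at primes outside $\Sigma$.

\begin{lemma}\label{lem:u}
There is an element $u\in\Omega$, acting on $V$ as $1+J$ with $J^2=0$, such that
\begin{itemize}
\item[i)] $\tr(cJ)\neq0$;
\item[ii)] $[v,uv]\neq0$ for every non-zero $v$ in $V^+$ or in $V^-$;
\item[iii)] $J$ and $cJc$ generate the $E$-algebra $\End_E(V)$.
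\end{itemize}
\end{lemma}
\begin{proof}
Inertia at a prime dividing $N^-$ provides $u_0\in\Omega$ acting as a
non-trivial unipotent. Let $\Lambda$ be its fixed line. By irreducibility,
$\gamma\Lambda\neq\Lambda$ for some $\gamma\in G_\QQ$. The lines
$u_0^j\gamma\Lambda$, $j\in\ZZ$, are then pairwise distinct. So some conjugate
$u$ of $u_0$ has a fixed line $Ee$ different from $V^+$ and $V^-$. Write
$Jv=\beta[e,v]e$ with $\beta\neq0$. Then $\tr(cJ)=\beta[e,ce]$ and
$[v,uv]=-\beta[e,v]^2$, which gives i) and ii). In the basis $e,ce$, the maps
$J$ and $cJc$ are non-zero multiples of the two off-diagonal matrix units, which
gives iii).
\end{proof}

Let $\xi$ be a class in $\H^1(K,-)$ with coefficients in $T$, $V$ or $T/p^s$.
Its restriction to $H$ is a $G_K$-equivariant homomorphism. For $g\in H$ we set
\[
\xi\{g\}:=\xi\big((cg)^2\big)=\xi(cgc)+\xi(g).
\]
This is additive in $g$ and linear in $\xi$.

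\begin{lemma}\label{lem:values}
If $\xi\in\H^1(K,V)^\pm$ is non-zero, then $g\mapsto\xi\{g\}$ is a non-zero
homomorphism $H\to V^\pm$.
\end{lemma}
\begin{proof}
We have $\xi\{g\}=(1\pm c)\xi(g)$, so it suffices to show that $\xi(H)$ spans
$V$. By Lemma \ref{lem:u} iii), $V$ is irreducible under $G_K$, so we only need
$\xi(H)\neq0$.

Let $\Gamma$ and $H_0$ be the image and kernel of $G_K\to\GL(V)$, and let
$\mathfrak g$ be the $\QQ_p$-Lie algebra of $\Gamma$. It contains $J$ and $cJc$.
Hence its centre consists of scalars, and $V$ is the sum of the $E$-multiples of
any simple $\QQ_p[\mathfrak g]$-submodule. Thus $\mathfrak g$ has a faithful
semisimple representation and is reductive. The trace vanishes on
$[\mathfrak g,\mathfrak g]$ but not on $\mathfrak g$, since $\chi(G_K)$ is
infinite. So the centre is non-zero, and $\Gamma$ contains a scalar $z\neq1$.
Being central, $z$ acts trivially on $\H^1(\Gamma,V)$, which must therefore
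vanish. It follows that $\xi(H_0)\neq0$.

By Kummer theory, $H_0/H$ embeds $G_K$-equivariantly in $\Hom(U,\ZZ_p(1))$. If
$\xi(H)$ were zero, $G_K$ would act through $\chi$ on the span of $\xi(H_0)$,
contradicting irreducibility.
\end{proof}

\section{Algebraic cycles and their Abel--Jacobi images}\label{sec:cycles}

\subsection{The Abel--Jacobi map}

Write $\bar X^M=X^M\times\bar\QQ$, and let $\Div(\cF^\circ)$ be the direct sum
of the stalks of $\cF^\circ$ at the points of $X^M(\bar\QQ)$. As $C$ runs over
the finite sets of such points, we have the Gysin sequence
\begin{equation}\label{eq:Gysin}
0\to\H^1(\bar X^M,\cF^\circ(1))\to\varinjlim_C\H^1(\bar X^M-C,\cF^\circ(1))
\to\Div(\cF^\circ)\to\H^2(\bar X^M,\cF^\circ(1)).
\end{equation}
It is equivariant for $G_\QQ$, $\GL_2(\ZZ/M\ZZ)$, $\mathsf T_\ell$ and $W_N$. We
recall the following known facts.

\begin{proposition}\label{prop:AJ}
Let $L$ be a number field.
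\begin{itemize}
\item[i)] The groups $\H^i(\bar X^M,\cF)$ vanish for $i\neq1$. The projections
onto $\mathbb L_2$ and $\mathbb L_{2r}$ are induced by algebraic projectors
$\epsilon_2$ and $\epsilon_{2r}$ over $X^M$ with rational coefficients, and
$\epsilon_{2r}\H^*(\cA^r\times\bar\QQ,\QQ_p(r+1))=\H^1(\bar X^M,\cF(1))$, in
degree $2r+1$.
\item[ii)] Averaging over $\GL_2(\ZZ/M\ZZ)$ and projecting to the component of
the Jacquet--Langlands transfer of $f$ gives a $G_\QQ$-equivariant map
$e_f:\H^1(\bar X^M,\cF(1))\to V$, with
\[
e_f\mathsf T_\ell=t_\ell\, e_f,\qquad e_fW_N=(-1)^{r+1}\varepsilon\, e_f.
\]
\item[iii)] Let $Z$ be a cycle of codimension $r+1$ on $\cA^r/L$ supported in
fibres. Up to a universal sign, the Abel--Jacobi image of $\epsilon_{2r}Z$ is
obtained by applying the connecting map of \eqref{eq:Gysin}, tensored with
$\QQ$, to the fibrewise cohomology class of $\epsilon_{2r}Z$.
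\item[iv)] The map $e_f\circ\mathrm{AJ}\circ\epsilon_{2r}$ sends cycles over $L$
to classes lying in the Bloch--Kato subspace $\H^1_f(L_w,V)$ at every $w\mid p$.
\end{itemize}
\end{proposition}

For i) and ii) see \cite{Be} and \cite[\S5 and \S10]{IS}. In ii),
$(-1)^{r+1}\varepsilon$ is the Fricke eigenvalue of $f$. The Jacquet--Langlands
correspondence changes the Atkin--Lehner sign at each prime dividing $N^-$, and
the number of these primes is even. Part iii) is the description of the
Abel--Jacobi map by extensions \cite[\S9]{Ja}; see also \cite[II.2]{Ne95}. Part
iv) is \cite[Theorem 3.1]{Ne00}, as $\cA^r$ has good reduction at $p$.

The map $\Phi$ of the Introduction is $e_f\circ\mathrm{AJ}\circ\epsilon_{2r}$
for $L=K$. If the projectors are not $p$-integral, we multiply by a fixed
non-zero integer; the choice has no effect on Theorem \ref{thm:intro}. Likewise
we scale $e_f$ so that it maps $\H^1(\bar X^M,\cF^\circ(1))$ into $T$.

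By i), the last group in \eqref{eq:Gysin} is finite. Let $h$ be its order, and
let $\Div_0\supseteq h\Div(\cF^\circ)$ be the kernel of the last arrow. The
connecting map followed by $e_f$ gives
\[
\delta_L:\Div_0^{G_L}\longrightarrow\H^1(L,T).
\]
These maps commute with Galois conjugation and take traces to corestrictions.
They satisfy $\delta_L\mathsf T_\ell=t_\ell\delta_L$ and
$\delta_LW_N=(-1)^{r+1}\varepsilon\,\delta_L$.

\subsection{CM cycles}\label{sec:CMcycles}

Let $-D_K$ be the discriminant of $K$, $R_n$ its order of conductor $n$, and
$K_n$ the corresponding ring class field. From now on, conductors are
square-free products of primes $\ell\nmid NMp$ inert in $K$. Fix a CM point
$P_1\in X(K_1)$ of conductor one.

\begin{proposition}[{\cite[\S2]{BD}, \cite[Proposition 4.8]{Ne07}}]\label{prop:CM}
There are CM points $P_n\in X(K_n)$ of conductor $n$ such that, for
$\ell\nmid n$,
\[
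\mathsf T_\ell P_n=[R_n^\times:R_{n\ell}^\times]\,\Tr_{K_{n\ell}/K_n}P_{n\ell}
\]
as divisors on $X$. Moreover $cP_1=W_N\sigma P_1$ for some
$\sigma\in\Gal(K_1/K)$.
\end{proposition}

Both assertions are consequences of Shimura's reciprocity law. The first holds
because $(R_1\otimes\ZZ_\ell)^\times$ permutes transitively the $\ell+1$
neighbours of its fixed vertex in the Bruhat--Tits tree. The second holds
because $c$ and $W_N$ both reverse the orientation at every prime dividing $N$.

Let $A/\bar\QQ$ be a QM surface with CM by $R_n$. The action on the Lie algebra
identifies $\End_{\mathcal R}(A)\otimes\QQ$ with $K\subset\bar\QQ$. Let
$\theta_A\in\cE_A$ correspond to $\sqrt{-D_K}$, and put
\[
v_A=\pr(\theta_A^{\otimes r}).
\]
This vector lies in $\cF^\circ_A$, since $p\nmid n$. By the normalization of
$\theta_A$, transport by any QM-isogeny $A\to A'$ takes $v_A$ to $v_{A'}$. For
the same reason, $\gamma v_A=v_{\gamma A}$ for $\gamma\in G_K$, while
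$cv_A=(-1)^rv_{cA}$.

If $P\in X(\bar\QQ)$ is the point defined by $A$, let
$\cD(P)\in\Div(\cF^\circ)$ be the sum, over all level $M$ structures $\nu$ on
$A$, of the vector $v_A$ placed at the point $(A,\nu)$. Extend $\cD$ linearly.
Galois conjugation and isogenies of degree prime to $M$ induce bijections on
level structures. Therefore
\begin{equation}\label{eq:equiv}
\cD\text{ commutes with }\mathsf T_\ell,\ W_N\text{ and }G_K,
\qquad\text{and}\qquad c\,\cD=(-1)^r\cD\,c.
\end{equation}

To relate this to cycles, recall that $\NS(A)\otimes\QQ$ consists of the
alternating forms $\langle\varphi\,\cdot\,,\cdot\rangle$ with
$\varphi\in\End(A)\otimes\QQ$. Under \eqref{eq:End}, its intersection with
$\mathbb L_2(1)_A$ is thus the line $\QQ\theta_A$, and the algebraic projector
$\epsilon_2$ maps $\NS(A)\otimes\QQ$ onto this line. Consequently $v_A$ is the
class of an algebraic cycle with rational coefficients, and for every divisor
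$Z$ on $A$ the class of $\epsilon_{2r}Z^r$ is a rational multiple of $v_A$.

The class $y_0$ of \cite{EV} is obtained from such a cycle $Z^r$ in a fibre
above $P_1$, by averaging over level structures, applying the Abel--Jacobi map
and corestricting from $K_1$ to $K$. In particular a non-zero multiple of $y_0$
lies in $\mathrm{Im}(\Phi)$. By Proposition \ref{prop:AJ} iii), the image of
$y_0$ in $\H^1(K,V)$ is a scalar multiple of that of
\begin{equation}\label{eq:y}
y:=\delta_K\big(h\,\cD(\Tr_{K_1/K}P_1)\big)\in\H^1(K,T).
\end{equation}

\section{The Euler system}

\subsection{Norm relations}

Define $z_n=[R_1^\times:R_n^\times]\,\delta_{K_n}(h\,\cD(P_n))\in\H^1(K_n,T)$.

\begin{proposition}\label{prop:ES}
The classes $z_n$ have the following properties.
\begin{itemize}
\item[i)] $\cor_{K_1/K}z_1=y$, and
$\cor_{K_{n\ell}/K_n}z_{n\ell}=t_\ell z_n$ for $\ell\nmid n$.
\item[ii)] For $K\subseteq L\subseteq K_n$ and $w\mid p$, the image of
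$\cor_{K_n/L}z_n$ in $\H^1(L_w,V)$ lies in $\H^1_f(L_w,V)$.
\item[iii)] $cy=-\varepsilon y$.
\end{itemize}
\end{proposition}
\begin{proof}
For i), apply $\delta\circ h\cD$ to the relation of Proposition \ref{prop:CM}
and use \eqref{eq:equiv}. The class in ii) is $\delta_L$ of a $G_L$-invariant
sum of vectors $v_A$. This sum is the class of a rational cycle, which can be
taken over $L$ by averaging, so Proposition \ref{prop:AJ} iii) and iv) apply.
Finally, the divisor $P=\Tr_{K_1/K}P_1$ satisfies $cP=W_NP$. Hence
$cy=(-1)^r\delta_K(W_Nh\cD(P))=-\varepsilon y$.
\end{proof}

No further geometry will be used.

\subsection{Kolyvagin primes}

Fix $s\geq1$. For a power $d$ of $p$, let $K(U^{1/d})$ be the field generated by
all $d$-th roots of the elements of $U$. It is a finite Galois extension of
$\QQ$ containing $\mu_d$.

\begin{definition}\label{def:primes}
An \emph{$s$-Kolyvagin prime} is a prime $\ell\nmid NMD_K$, not lying below
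$\Sigma$, together with a Frobenius element $F\in G_\QQ$ at a place of $\bar\QQ$
above $\ell$ and a power $d$ of $p$, such that
\[
F\text{ acts as }c\text{ on }T/p^s\text{ and on }K(U^{1/d}),
\qquad\text{and}\qquad d\in p^st_\ell\OO.
\]
\end{definition}

Such a prime is inert in $K$. The element $F^2$ is a Frobenius at
$\lambda=(\ell)$ and acts trivially on $T/p^s$. Taking the trace of $F$, and
looking at its action on $\mu_d$, we find
\begin{equation}\label{eq:div}
t_\ell\neq0,\qquad p^s\mid t_\ell,\qquad p^st_\ell\mid d,\qquad d\mid\ell+1.
\end{equation}

\begin{lemma}\label{lem:primes}
Let $g\in H$ and let $\mathcal N$ be an open normal subgroup of $G_\QQ$. There
are infinitely many $s$-Kolyvagin primes with $F\in cg\mathcal N$.
\end{lemma}
\begin{proof}
We may assume that $\mathcal N$ acts trivially on $T/p^s$. Let $m$ be its index
and put $\gamma=cgu^m\in cg\mathcal N$. The trace of $\gamma$ on $T$ is
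$t=m\,\tr(cJ)$, which is non-zero by Lemma \ref{lem:u}. Choose a power $d$ of
$p$ in $p^st\OO$. Since $gu^m\in\Omega$, the element $\gamma$ acts as $c$ on
$K(U^{1/d})$, as it does on $T/p^s$. By Chebotarev's theorem, infinitely many
$\ell$ have a Frobenius $F$ agreeing with $\gamma$ modulo $\mathcal N$, on
$K(U^{1/d})$ and on $T/dT$. For these $t_\ell\equiv t\pmod d$, so $t_\ell/t$ is
a unit and $d\in p^st_\ell\OO$.
\end{proof}

\begin{lemma}\label{lem:character}
For each $s$-Kolyvagin prime there is a character
$\psi:\Gal(K_\ell/K)\to\ZZ/d\ZZ$ which is surjective on inertia at $\lambda$,
and trivial on the decomposition groups above $p$ and at all inert primes other
than $\ell$.
\end{lemma}
\begin{proof}
Let $\mathbb I$ be the group of ideles of $K$ which are units at all finite
places outside $\Sigma$. Then $\mathbb A_K^\times=K^\times\mathbb I$ and
$K^\times\cap\mathbb I=U$. Reduction at $\lambda$ gives a surjection
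\[
\mathbb I\longrightarrow
\mathbb F_{\ell^2}^\times/(\mathbb F_{\ell^2}^\times)^d\simeq\ZZ/d\ZZ.
\]
It kills $U$, because $F^2$ is trivial on $K(U^{1/d})$. It therefore extends to
an idele class character $\psi$, ramified only at $\lambda$ and trivial on
$K_v^\times$ for $v\in\Sigma$. As $d\mid\ell+1$, it kills
$\mathbb F_\ell^\times=(\mathbb F_{\ell^2}^\times)^{\ell+1}$, so it factors
through $\mathrm{Pic}(R_\ell)=\Gal(K_\ell/K)$. An inert prime other than $\ell$
is generated by a rational integer, hence is trivial in this group.
\end{proof}

\subsection{Derived cohomology classes}\label{sec:derived}

Let $\ell_1\neq\ell_2$ be $s$-Kolyvagin primes, with data
$F_i,d_i,\lambda_i,\psi_i$ and $t_i=t_{\ell_i}$. Let $L_i/K$ be the cyclic
extension cut out by $\psi_i$. Comparing ramification shows that
$L_1\cap L_2=K$. Consider the modules
\[
\bT_i=T[X_i]/(X_i^{d_i}-1),\qquad
\bT_{12}=T[X_1,X_2]/(X_1^{d_1}-1,X_2^{d_2}-1).
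\]
An element $\gamma\in G_K$ acts on $\bT_i$ through its action on $T$ followed by
multiplication by $X_i^{\psi_i(\gamma)}$, and similarly on $\bT_{12}$ with both
factors. These are the modules induced from $T$ over $L_i$ and $L_1L_2$.
Kolyvagin's trace and derivative operators become
\[
\Tr_i\Big(\sum_jm_jX_i^j\Big)=\sum_jm_j,\qquad
D_i\Big(\sum_jm_jX_i^j\Big)=\sum_jj\,m_j\bmod p^s,
\]
and they satisfy
\begin{equation}\label{eq:Leibniz}
D_i(X_i^km)\equiv D_im+k\,\Tr_im\pmod{p^s}.
\end{equation}

By Shapiro's lemma, the corestrictions of $z_{\ell_i}$ to $L_i$ and of
$z_{\ell_1\ell_2}$ to $L_1L_2$ are represented by cocycles $Z_i:G_K\to\bT_i$ and
$Z_{12}:G_K\to\bT_{12}$, and $\Tr_i$ corresponds to corestriction. Fix a cocycle
$Y$ representing $y$. By Proposition \ref{prop:ES} i), the relations
\begin{equation}\label{eq:norm}
\Tr_iZ_i=t_iY,\qquad\Tr_2Z_{12}=t_2Z_1,\qquad\Tr_1Z_{12}=t_1Z_2
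\end{equation}
hold up to coboundaries.

We choose the cocycles so that they hold exactly. For $Z_i$ this is possible
because $\Tr_i$ is surjective. The last two relations then fail by the
coboundaries of some $m_1\in\bT_1$ and $m_2\in\bT_2$. The elements $\Tr_1m_1$
and $\Tr_2m_2$ have the same coboundary $\Tr_1\Tr_2Z_{12}-t_1t_2Y$. Since
$T^{G_K}=0$, they are equal, say to $m_0$. It remains to subtract from $Z_{12}$
the coboundary of $m_1+m_2-m_0\in\bT_{12}$.

The right-hand sides in \eqref{eq:norm} vanish modulo $p^s$. So
\eqref{eq:Leibniz} shows that
\[
\kappa_1:=D_1Z_1\qquad\text{and}\qquad\kappa_{12}:=D_1D_2Z_{12}
\]
are cocycles $G_K\to T/p^s$. Note that $Z_1$ and $\kappa_1$ are chosen without
reference to $\ell_2$.

\subsection{Localization at Kolyvagin primes}

Let $I_i$ be the inertia group at the chosen place above $\ell_i$, and pick
$\sigma_i\in I_i$ with $\psi_i(\sigma_i)=1$.

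\begin{proposition}\label{prop:local}
In $T/p^s$ we have $\kappa_1(\sigma_1)=c\,Y(F_1^2)$ and
$\kappa_{12}(\sigma_2)=c\,\kappa_1(F_2^2)$.
\end{proposition}
\begin{proof}
Let $(i,Z,Z',\bT)$ be either $(1,Z_1,Y,T)$ or $(2,Z_{12},Z_1,\bT_1)$, and drop
the index $i$. Thus $Z$ has values in $\bT[X]/(X^d-1)$ and $\Tr\,Z=tZ'$. The
decomposition group at $\lambda$ acts on $\bT$ only through the coefficients
$T$, because $\psi_1$ is trivial at $\lambda_2$. We let $F$ and $c$ act on $\bT$
through the coefficients too.

By Lemma \ref{lem:unram} and Shapiro's lemma, the restriction of $Z$ to $I$ is
the coboundary of some element $m$. Put $w=\Tr\,m\in\bT$. Then
$Z(\sigma)=(X-1)m$, so that
\[
DZ(\sigma)\equiv w\pmod{p^s}.
\]
The cocycle $\gamma\mapsto Z(\gamma)-(\gamma-1)m$ vanishes on $I$. On the
decomposition group it therefore takes values in the $I$-invariants, which are
$(1+X+\dots+X^{d-1})\bT$. Evaluating at $F^2$ and applying $\Tr$, we get
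\[
tZ'(F^2)-(F^2-1)w\in d\,\bT.
\]
By Cayley--Hamilton, $F^2-1=tF-(\ell+1)$ on $\bT$. Hence \eqref{eq:div} gives
\[
t\big(Z'(F^2)-Fw\big)\in d\,\bT\subseteq p^st\,\bT.
\]
Since $\bT$ is torsion free and $t\neq0$, we may cancel $t$. As $F\equiv c$
modulo $p^s$, we obtain $DZ(\sigma)\equiv w\equiv cZ'(F^2)$. For $i=1$ this is
the first formula. For $i=2$, apply $D_1$ to get the second.
\end{proof}

\begin{corollary}\label{cor:inertia}
The element $k=u\sigma_1u^{-1}$ lies in $H$. It satisfies $x\{k\}=0$ for all
$x\in\H^1(K,T)$, and
\[
c\,\kappa_1\{k\}=(cuc-u)\,Y(F_1^2)\quad\text{in }T/p^s.
\]
\end{corollary}
\begin{proof}
Both $k$ and $ckc$ lie in inertia groups above $\ell_1$. This gives $k\in H$
and, by Lemma \ref{lem:unram}, $x\{k\}=0$. The restriction of $\kappa_1$ to
$I_1$ factors through tame inertia, and $cF_1^{-1}$ is an element of $G_K$
acting trivially on $T/p^s$. Hence
\[
\kappa_1(c\sigma_1c)=\kappa_1(F_1\sigma_1F_1^{-1})
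=\ell_1\kappa_1(\sigma_1)=-\kappa_1(\sigma_1).
\]
By equivariance, $\kappa_1\{k\}=(u-cuc)\kappa_1(\sigma_1)$. Now apply
Proposition \ref{prop:local}.
\end{proof}

\section{The Selmer group}\label{sec:Selmer}

For $v\mid p$, let $\H^1_f(K_v,T)$ be the inverse image of $\H^1_f(K_v,V)$. The
group $\Sel^{(s)}_\wp(f,K)$ of \cite{EV} consists of the classes in
$\H^1(K,T/p^s)$ which are unramified outside $Np$ and come from $\H^1_f(K_v,T)$
at each $v\mid p$. Let $G$ be the Galois group of the maximal extension of $K$
unramified outside $Np$. By Lemma \ref{lem:unram},
$\H^1(K,T)=\H^1(G,T)=\varprojlim\H^1(G,T/p^s)$. Hence
\[
S:=\Sel^{(\infty)}_\wp(f,K)=\varprojlim_s\Sel^{(s)}_\wp(f,K)
=\{x\in\H^1(K,T):x_v\in\H^1_f(K_v,T)\text{ for }v\mid p\}.
\]
This is a finitely generated $\OO$-module containing $y$ and
$\mathrm{Im}(\Phi)$, and $S\otimes\QQ=\H^1_f(K,V)$. The classes in $S$ which are
locally trivial at all $v\mid N$ form a submodule $S_0$ of finite index.

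\begin{proposition}\label{prop:rec}
Let $x$ be a cocycle representing a class in $S_0$, and let $\ell_1\neq\ell_2$
be $s$-Kolyvagin primes. Then, modulo $p^s$:
\begin{itemize}
\item[i)] $[x(F_1^2),\,c\,Y(F_1^2)]\equiv0$;
\item[ii)] if $x(F_1^2)\equiv0$, then
$[x(F_2^2),\,c\,\kappa_1(F_2^2)]\equiv0$.
\end{itemize}
\end{proposition}
\begin{proof}
Let $(\kappa,Z,n,L)$ be $(\kappa_1,Z_1,\ell_1,L_1)$ in case i), and
$(\kappa_{12},Z_{12},\ell_1\ell_2,L_1L_2)$ in case ii). The local invariants of
$x\cup\kappa\in\H^2(K,(\OO/p^s)(1))$ add up to zero. We compute them.

At $v\mid N$ the invariant vanishes because $x_v=0$. At $v\nmid Npn$ it vanishes
because $x$ and $Z$, hence also $\kappa$, are unramified by Lemma
\ref{lem:unram}.

A prime $v\mid p$ splits completely in $L$. On a decomposition group at $v$, the
coefficients of $Z$ are thus $T$-valued cocycles, which represent the
localizations of $\cor_{K_n/L}z_n$ at the primes above $v$. They lie in
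$\H^1_f(K_v,T)$ by Proposition \ref{prop:ES} ii), and $\kappa_v$ is the
reduction of an integral combination of them. Now $\H^1_f(K_v,V)$ is its own
orthogonal complement \cite[Proposition 3.8]{BK}. So the $\OO$-valued local
pairing vanishes on $\H^1_f(K_v,T)$, and the invariant at $v$ is zero.

At $\lambda_i\mid n$, the local Galois group acts trivially on $T/p^s$ and on
$\mu_{p^s}$, and $x$ is unramified. By the formula for the tame symbol, the
invariant is a unit times $[x(F_i^2),\kappa(\sigma_i)]$. In case i) this term,
for $i=1$, is the only one left. In case ii) the term for $i=1$ vanishes by
hypothesis, leaving the one for $i=2$. Proposition \ref{prop:local} concludes
the proof.
\end{proof}

\section{Main result}

Theorem \ref{thm:intro} reduces to the following statement about the class $y$
of \eqref{eq:y}.

\begin{theorem}\label{thm:main}
If $y$ is not torsion, then $\H^1_f(K,V)^{\varepsilon}=0$ and
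$\H^1_f(K,V)^{-\varepsilon}=E\cdot y$.
\end{theorem}

\begin{proof}
We use Lemma \ref{lem:primes} in the following form. Given $s$, an element
$g\in H$ and finitely many cocycles $\xi:G_K\to T/p^s$, there are infinitely
many $s$-Kolyvagin primes such that
\begin{equation}\label{eq:approx}
\xi(F^2)=\xi\{g\}\quad\text{for each of these }\xi.
\end{equation}
Indeed, $\gamma\mapsto\xi(\gamma^2)$ is locally constant on the coset $cG_K$.
Recall also that $y$ lies in the $(-\varepsilon)$-eigenspace, and that every
element of $\H^1_f(K,V)$ comes from $S_0$ after multiplication by a power of
$p$.

\emph{The $\varepsilon$-eigenspace.} Suppose that $x\in S_0$ has non-zero image
lying in $\H^1_f(K,V)^\varepsilon$. A group is not the union of two proper
subgroups, so Lemma \ref{lem:values} provides $g\in H$ with
\[
0\neq x\{g\}\in V^{\varepsilon},\qquad0\neq y\{g\}\in V^{-\varepsilon}.
\]
Then $[x\{g\},c\,y\{g\}]$ is a non-zero element of $\OO$. By \eqref{eq:approx}
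and Proposition \ref{prop:rec} i), it is divisible by $p^s$ for every $s$. This
is a contradiction.

\emph{The $(-\varepsilon)$-eigenspace.} Choose $g_1\in H$ with $y\{g_1\}\neq0$.
It suffices to show that the linear map $x\mapsto x\{g_1\}$ from
$\H^1_f(K,V)^{-\varepsilon}$ to the line $V^{-\varepsilon}$ is injective.
Suppose that $x\in S_0$ gives a non-zero element of its kernel, and choose
$g_2\in H$ with $x\{g_2\}\neq0$.

Let $s\geq1$. By \eqref{eq:approx}, there is an $s$-Kolyvagin prime $\ell_1$
with $x(F_1^2)\equiv0$ and $Y(F_1^2)\equiv y\{g_1\}$ modulo $p^s$. Fix it,
together with $\kappa_1$. For any $g\in H$, apply \eqref{eq:approx} to $x$ and
$\kappa_1$ to choose $\ell_2\neq\ell_1$. Proposition \ref{prop:rec} ii) then
yields
\[
[x\{g\},\,c\,\kappa_1\{g\}]\equiv0\pmod{p^s}\qquad\text{for all }g\in H.
\]
Take $g=g_2k$ and $g=g_2$, with $k$ as in Corollary \ref{cor:inertia}, and
subtract. Since $x\{k\}=0$, the result is
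\[
\big[x\{g_2\},\,(cuc-u)\,y\{g_1\}\big]\equiv0\pmod{p^s}.
\]
The left-hand side does not depend on $s$, so it is zero. But $x\{g_2\}$ and
$y\{g_1\}$ are non-zero multiples of one vector $v\in V^{-\varepsilon}$, and by
Lemma \ref{lem:u} ii)
\[
[v,(cuc-u)v]=-[cv,ucv]-[v,uv]=-2[v,uv]\neq0.
\]
This contradiction proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:intro}]
If $y_0$ is not torsion, then by Section \ref{sec:CMcycles} neither is $y$, and
the two classes span the same line in $\H^1(K,V)$. By Theorem \ref{thm:main},
$S\otimes\QQ=\H^1_f(K,V)=E\cdot y_0$, and $c$ acts on this line by
$-\varepsilon$. The submodule $\mathrm{Im}(\Phi)\subseteq S$ contains a non-zero
multiple of $y_0$, so $\mathrm{Im}(\Phi)\otimes\QQ=E\cdot y_0$ as well. Finally,
$\Sh_{\wp^\infty}=S/\mathrm{Im}(\Phi)$ is a finitely generated torsion
$\OO$-module, hence finite.
\end{proof}

\begin{remark}
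One may also define the Shafarevich--Tate group as the cokernel of
$\mathrm{Im}(\Phi)\otimes E/\OO\to\varinjlim\Sel^{(s)}_\wp(f,K)$, as in
\cite{Ne92}. This group is finite too. Let $Q$ be the cokernel of the map from
$\H^1(G,T)$ to the torsion-free module
$\bigoplus_{v\mid p}\H^1(K_v,T)/\H^1_f(K_v,T)$. The classes of
$\Sel^{(s)}_\wp(f,K)$ that lift to $\H^1(G,T)$ form a subgroup of index at most
$|\H^2(G,T)_{\mathrm{tors}}|$. By the snake lemma, the quotient of this subgroup
by the image of $S$ is $Q[p^s]$. So the image of $\mathrm{Im}(\Phi)$ has index
at most
\[
|\H^2(G,T)_{\mathrm{tors}}|\cdot|Q_{\mathrm{tors}}|\cdot|S/\mathrm{Im}(\Phi)|
\]
in $\Sel^{(s)}_\wp(f,K)$. This bound is finite and independent of $s$.
\end{remark}

\end{document}
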